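# The Harnack inequality for nonlocal equations with Orlicz growth: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Harnack inequality for the fractional $g$-Laplacian with a measurable kernel is known when $1<p\le tg(t)/G(t)\le q<\infty$, where $G'=g$. We prove that the upper bound can be dropped and that the lower bound is necessary. The inequality therefore holds exactly when $G$ satisfies the $\nabla_2$ condition, and $G$ may grow arbitrarily fast. The constant stays bounded as the order $s$ tends to $1$. Without the upper bound, the negative part of the solution must be multiplied by a factor inside the tail. We show that the threshold for this factor is $2^s$.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$ and $s\in(0,1)$, and let $\Omega\subset\mathbb R^n$ be open. Throughout, $g:\mathbb R\to\mathbb R$ is continuous, odd and strictly increasing, and $G(t)=\int_0^tg$. The kernel $k$ is measurable and symmetric, with $\Lambda^{-1}\le k\le\Lambda$. We study

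$$
\mathrm{P.V.}\int_{\mathbb R^n}g\Big(\frac{u(x)-u(y)}{|x-y|^s}\Big)\frac{k(x,y)}{|x-y|^{n+s}}\,dy=0\qquad\text{in }\Omega. \tag{1.1}
$$

With $Q_U=(U\times\mathbb R^n)\cup(\mathbb R^n\times U)$, put

$$
Du(x,y)=\frac{u(x)-u(y)}{|x-y|^s},\qquad d\mu=(1-s)\frac{dx\,dy}{|x-y|^n},\qquad E(u;U)=\iint_{Q_U}G(Du)\,k\,d\mu .
$$

A measurable $u:\mathbb R^n\to\mathbb R$ is a *supersolution* in $\Omega$ if, for every open $U\Subset\Omega$, we have $E(u;U)<\infty$ and $E(u;U)\le E(u+w;U)$ for all measurable $w\ge0$ vanishing outside $U$. It is a *subsolution* if $-u$ is a supersolution, and a *solution* if it is both.

Every local minimizer of finite energy is a solution. Lemma 2.2 gives the equivalent weak formulation. It shows that, under (1.2) below, the weak solutions of [FZ] are solutions in our sense.

All suprema, infima and oscillations of functions are essential ones. When $g$ is unbounded, we use the tail of [CKW]:

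$$
\operatorname{Tail}(v;x_0,R)=R^sg^{-1}\left((1-s)R^s\int_{\mathbb R^n\setminus B_R(x_0)}g\Big(\frac{|v(y)|}{|y-x_0|^s}\Big)\frac{dy}{|y-x_0|^{n+s}}\right)\in[0,\infty].
$$

### 1.2. Previous results

For $g(t)=|t|^{p-2}t$, the Harnack inequality is due to Di Castro, Kuusi and Palatucci [DKP]. Fang and Zhang [FZ] considered (1.1) under

$$
1<p\le\frac{tg(t)}{G(t)}\le q<\infty\qquad(t>0) \tag{1.2}
$$

and further hypotheses, including $G(t\tau)\le c_0G(t)G(\tau)$. Their bound for $\sup u$ contains the powers $q/p$ and $p/q$ of $\inf u+\operatorname{Tail}$, as well as a negative power of the radius.

The best result for (1.1) known to me is that of Chaker, Kim and Weidner [CKW]; see also Byun, Kim and Song [BKS]. Under (1.2) alone, and for $s\ge s_0$, a solution that is nonnegative in $B_R(x_0)$ satisfies

$$
\sup_{B_{R/2}(x_0)}u\le C(n,s_0,p,q,\Lambda)\Big(\inf_{B_{R/2}(x_0)}u+\operatorname{Tail}(u_-;x_0,R)\Big). \tag{1.3}
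$$

They prove this for a De Giorgi class, defined in terms of $q$, that contains the solutions.

Later work keeps both bounds in (1.2). This includes the potential theory of [KL, KLL] and the Hölder estimates for general interaction measures in [S]. For local functionals, Harjulehto, Hästö and Juusti [HHJ] prove Harnack inequalities for certain non-doubling, non-autonomous integrands. There the lower growth rate exceeds $n$, and the constant depends on the energy.

### 1.3. New results

We keep only the lower bound in (1.2), which is the $\nabla_2$ condition:

$$
pG(t)\le tg(t)\quad\text{for all }t\ge0,\qquad\text{with }p>1. \tag{P}
$$

**Theorem 1.** *Assume* (P). *Let $0<s_0\le s<1$ and $\varepsilon\in(0,1]$. If $u$ is a solution in $\Omega$ and $u\ge0$ in $B_R(x_0)\subset\Omega$, then*

$$
\sup_{B_{R/2}(x_0)}u\le C\Big(\inf_{B_{R/2}(x_0)}u+\operatorname{Tail}\big((2^s+\varepsilon)u_-;x_0,R\big)\Big), \tag{1.4}
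$$

*where $C$ depends only on $n,s_0,p,\Lambda,\varepsilon$.*

Under (1.2) one has $\operatorname{Tail}(3u_-)\le C(p,q)\operatorname{Tail}(u_-)$, so Theorem 1 contains (1.3) for solutions. It also covers $G(t)=e^{|t|}-|t|-1$, $G(t)=e^{t^2}-1$, and every $g$ for which $g(t)/t$ is nondecreasing on $(0,\infty)$, with one constant for all of them. For the fractional $p$-Laplacian with measurable kernel, the constant stays bounded as $p\to\infty$ and $s\to1$.

**Theorem 2.** *Fix $s\in(0,1)$ and $k\equiv1$. Suppose there is $C$ such that $\sup_{B_{1/2}}u\le C\inf_{B_{1/2}}u$ for every solution $u$ in $B_1$ that is bounded and nonnegative on $\mathbb R^n$. Then* (P) *holds for some $p>1$.*

Thus **the Harnack inequality holds if and only if (P) holds**. For example, it fails for the doubling function $G(t)=|t|\log(1+|t|)$.

**Theorem 3.** *Let $g(t)=te^{(|t|-1)_+}$, which satisfies* (P) *with $p=2$. Let $\Lambda=4$, $s\in(0,1)$ and $0<\kappa<2^s$. There is no constant $C$ for which* (1.4), *with $\kappa$ in place of $2^s+\varepsilon$, holds for all admissible $k$ and $u$.*

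In particular, (1.3) itself, which is the case $\kappa=1$, is false under (P) alone. We do not decide the endpoint $\kappa=2^s$.

**Corollary 4.** *Under the hypotheses of Theorem 1 there are $\alpha>0$ and $C$, depending only on $n,s_0,p,\Lambda$, such that for $\xi\in B_{R/4}(x_0)$ and $0<r\le R/4$,*

$$
\operatorname*{osc}_{B_r(\xi)}u\le C\Big(\frac rR\Big)^\alpha\Big(\inf_{B_{R/2}(x_0)}u+\operatorname{Tail}(8u_-;x_0,R)\Big).
$$

We also prove that solutions are locally bounded with no growth condition on $g$ at all (Proposition 3.1).

### 1.4. Method

Without the upper bound in (1.2), a constant cannot be moved out of the argument of $g$. This obstructs the usual iteration on shrinking balls, and it makes tails centred at different points incomparable. We use two devices in their place.

- We test with $(\varphi-u)_+$ and slide the barrier $\varphi$ vertically. The same value of $g$ then occurs on both sides of the energy estimate and cancels.
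- To bound the interaction of $x$ with a distant point $y$, we replace $x$ by points that are closer to $y$ and at which $u$ is small. This loses no constant inside $g$.

Several other ingredients are classical. The level set iteration is De Giorgi's. The passage from growth lemmas to the Harnack inequality follows Krylov and Safonov [KS]; see [CS] for a nonlocal version. Controlling the positive tail through the supersolution property is an idea from [CS, DKP]. Lemma 2.4 uses a subdivision argument in the spirit of [BBM]. Section 6 uses the calibration of half-spaces from [C, Pa].

## 2. Tools

The substitution $u\mapsto r^{-s}u(z+r\,\cdot)$ preserves solutions and supersolutions, with the same $g$ and $\Lambda$. We use it to normalize balls. Finite energy implies $u\in L^1_{\rm loc}(\Omega)$, since $G$ grows at least linearly at infinity.

The following fact is immediate by induction: for $Y_j\ge0$ and $\beta>0$,

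$$
Y_{j+1}\le C2^jY_j^{1+\beta}\ \text{ for all }j,\quad CY_0^\beta\le2^{-1/\beta}\quad\Longrightarrow\quad Y_j\le2^{-j/\beta}Y_0. \tag{2.1}
$$

**Lemma 2.1.** *If* (P) *holds, then with $L=2^{(p+1)/(p-1)}$,*

$$
g(Lt)\ge2g(t)\qquad(t\ge0). \tag{2.2}
$$

*Conversely,* (2.2) *for some $L>1$ implies* (P) *with $p=2L/(2L-1)$.*

*Proof.* Under (P), the function $G(t)/t^p$ is nondecreasing on $(0,\infty)$. Since $G(t)\le tg(t)\le G(2t)$,

$$
g(Lt)\ge\frac{G(Lt)}{Lt}\ge\Big(\frac L2\Big)^p\frac{G(2t)}{Lt}\ge L^{p-1}2^{-p}g(t)=2g(t).
$$

Conversely, (2.2) gives $G(t)\le\frac tLg(\frac tL)+(t-\frac tL)g(t)\le(1-\frac1{2L})tg(t)$. ∎

So under (P), constants can be moved *into* $g$:

$$
Cg(t)\le g(C't)\qquad(t\ge0),\qquad C'=C'(C,p). \tag{2.3}
$$

The rest of this section does not use (P).

**Lemma 2.2.** *Suppose $E(v;U)<\infty$ for all open $U\Subset\Omega$. Then $v$ is a supersolution if and only if*

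$$
g(Dv)Dw\in L^1(\mu)\qquad\text{and}\qquad\iint g(Dv)\,Dw\,k\,d\mu\ge0
$$

*whenever $w\ge0$ vanishes outside some $U\Subset\Omega$ and $E(v+w;U)<\infty$.*

*Proof.* Let $v$ be a supersolution. By convexity, the quotients $t^{-1}\big(G(Dv+tDw)-G(Dv)\big)$ are integrable for $0<t\le1$, and they decrease to $g(Dv)Dw$ as $t\downarrow0$. Their integrals against $k\,d\mu$ are nonnegative, so monotone convergence gives the claim. The converse follows from $G(Dv+Dw)-G(Dv)\ge g(Dv)Dw$. ∎

**Lemma 2.3.** *Let $v$ be a supersolution, and let $w\ge0$ be measurable and vanish outside some $U\Subset\Omega$. Put $X=(D(v+w))_+$. Then*

$$
\iint g(|Dv|)\,|Dw|\,d\mu\le4\Lambda^2\iint_{\{w(x)>w(y)\}}g(X)\min\{X,Dw\}\,d\mu .
$$

*Proof.* Assume the right side is finite. On $\{Dw>0\}$, both $G(Dv+Dw)-G(Dv)$ and $g(Dv)_+Dw$ are at most

$$
\int_{Dv}^{Dv+Dw}g(t)_+\,dt\le g(X)\min\{X,Dw\}.
$$

By symmetry in $(x,y)$, it follows that $E(v+w;U)<\infty$. Lemma 2.2 then gives

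$$
\iint_{\{Dw>0\}}g(Dv)_-\,Dw\,d\mu\le\Lambda^2\iint_{\{Dw>0\}}g(Dv)_+\,Dw\,d\mu .
$$

Add the positive part and use symmetry again. ∎

The next lemma is a Poincaré inequality that ignores difference quotients below a threshold.

**Lemma 2.4.** *Let $O\subset\mathbb R^n$ be open and convex, $\rho>0$, $\beta\ge0$, and $O_\rho=\{(x,y)\in O\times O:|x-y|<\rho\}$. For every measurable $w$,*

$$
\iint_{O_\rho}\Big(\frac{|w(x)-w(y)|}{e\rho^s}-\beta\Big)_+dx\,dy\le\rho^n\iint_{O_\rho}(|Dw|-\beta)_+\,d\mu .
$$

*Proof.* Call the left side $S$. Put $f=(|Dw|-\beta)_+\mathbf 1_{O\times O}$ and $\Phi(h)=\int f(x,x+h)\,dx$.

Let $N\le e^{1/(1-s)}$ be a positive integer, so that $N^{1-s}\le e$. For $(x,x+h)\in O_\rho$ and $x_i=x+ih/N$, the triangle inequality gives

$$
|w(x)-w(x+h)|\le e\rho^s\Big(\beta+\frac1N\sum_{i=0}^{N-1}f(x_i,x_{i+1})\Big).
$$

Hence

$$
S\le\int_{B_\rho}\Phi(h/N)\,dh=N^n\int_{B_{\rho/N}}\Phi(h)\,dh.
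$$

Divide by $N$ and sum over $N\le e^{1/(1-s)}$. We have $\sum1/N\ge1/(1-s)$ and $\sum_{N<\rho/|h|}N^{n-1}\le(\rho/|h|)^n$. Therefore $S\le(1-s)\rho^n\int_{B_\rho}\Phi(h)|h|^{-n}\,dh$, which is the claim. ∎

**Lemma 2.5.** *Suppose $|\{u>m\}\cap B_\rho(x)|\le2^{-n-1}|B_\rho|$. For every $y\notin B_\rho(x)$, the set*

$$
Z_y=\{z\in B_\rho(x):u(z)\le m,\ |z-y|\le|x-y|\}
$$

*has measure at least $2^{-n-1}|B_\rho|$.*

*Proof.* The ball of radius $\rho/2$ centred at $x+\frac\rho2\frac{y-x}{|y-x|}$ lies in $B_\rho(x)\cap B_{|x-y|}(y)$. ∎

## 3. Local boundedness for arbitrary $g$

**Proposition 3.1.** *Every subsolution is locally bounded above in $\Omega$. Condition* (P) *is not needed.*

*Proof.* By scaling, it suffices to assume $B=B_1\Subset\Omega$ and to bound $u$ on $B_{1/2}$. Let $K\ge1$ be large. In this proof, constants may depend on $n,s,\Lambda,g,u$, but not on $K$ or $j$.

For $x\in B$ and $j\ge0$, put

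$$
d(x)=1-|x|,\qquad B(x)=B_{d(x)/2}(x),\qquad m(x)=Kd(x)^{-2n},\qquad\varphi_j=(2-2^{-j})m .
$$

With $c_0=(2/3)^{2n}<1/2$ and some $C_1=C_1(n)\ge1$, every $y\in B(x)$ satisfies

$$
m(y)\ge c_0m(x),\qquad|\varphi_j(y)-\varphi_j(x)|\le C_1m(x)\frac{|x-y|}{d(x)}. \tag{3.1}
$$

Define $b=C_1md^{-s}\ge1$ and

$$
w_j=(u-\varphi_j)_+\mathbf 1_B,\qquad A_j=\{w_j>0\},
$$

$$
Y_j=\int_{A_j}b\,g(b)\,dx,\qquad I_j=\iint g(|Du|)\,|Dw_j|\,d\mu .
$$

Since $u\in L^1(B)$, Chebyshev's inequality gives

$$
|\{y\in B:u(y)>c_0m(x)\}|\le CK^{-1}d(x)^{2n}\qquad(x\in B). \tag{3.2}
$$

For large $K$, the right side is at most $2^{-n-1}|B(x)|$. We will also use repeatedly that $\int_Z|x-y|^{-n}dy\ge|B_1|/2$ whenever $Z$ fills at least half of a ball centred at $x$.

*Step 1: the far interaction.* Apply Lemma 2.5 in $B(x)$ at the level $c_0m(x)$. Let $y\notin B(x)$ satisfy $u(y)>m(x)$, and let $z\in Z_y$. Then $u(y)-u(z)\ge(u(y)-m(x))+m(x)/2$. Since $G(t+t')\ge g(t)t'$ for $t,t'\ge0$,

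$$
\frac{G(Du(z,y))}{|z-y|^n}\ge g\Big(\frac{u(y)-m(x)}{|x-y|^s}\Big)\frac{m(x)}{2|x-y|^{n+s}} .
$$

Integrating over $z\in Z_y$ and then over $y$ gives

$$
\int_{\mathbb R^n\setminus B(x)}g\Big(\frac{(u(y)-m(x))_+}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}}\le\frac{CE(u;B)}{m(x)d(x)^n}\le\frac CK. \tag{3.3}
$$

*Step 2: $I_j\le CY_j$.* Apply Lemma 2.3 with $v=-u$ and $w=w_j$. If $w_j(x)>w_j(y)$, then $x\in A_j$ and

$$
X=\frac{\big((u-w_j)(y)-\varphi_j(x)\big)_+}{|x-y|^s}.
$$

For $y\in B(x)$ we have $(u-w_j)(y)\le\varphi_j(y)$, so (3.1) gives $X\le b(x)(|x-y|/d(x))^{1-s}$. For $y\notin B(x)$ we have $X\le(u(y)-m(x))_+|x-y|^{-s}$ and $Dw_j\le w_j(x)|x-y|^{-s}$. Using (3.3), we obtain

$$
I_j\le CY_j+\frac CK\int w_j\,dx .
$$

On the other hand, let $x\in A_j$. At least half of the points $y\in B(x)$ satisfy $u(y)\le c_0m(x)$. At these points $w_j(y)=0$, $Du(x,y)\ge1/2$ and $Dw_j(x,y)\ge w_j(x)$. Hence $I_j\ge c\int w_j$.

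Since $\int w_j<\infty$, for large $K$ these two bounds give $\int w_j\le CY_j$, and then $I_j\le CY_j$.

*Step 3: $Y_0\to0$ as $K\to\infty$.* Let $x\in A_0$ and $r=C_2K^{-1/n}d(x)$. By (3.2), for a suitable $C_2$ and large $K$, at least half of the points $y\in B_r(x)\subset B$ satisfy $u(y)\le m(x)/2$. At these points $Du(x,y)\ge m(x)/(2r^s)\ge2b(x)$ if $K$ is large. Therefore

$$
b(x)g(b(x))\le G(2b(x))\le C\int_{\mathbb R^n}G(Du(x,y))\frac{dy}{|x-y|^n}.
$$

The right side is independent of $K$ and integrable over $B$. Since $|A_0|\le C/K$, the claim follows.

*Step 4: iteration.* We show that

$$
Y_{j+1}\le C2^jY_j^{1+s/(2n)}. \tag{3.4}
$$

We may assume $Y_j>0$. By (3.1), (3.2) and $|A_j|\le Y_j/g(1)$,

$$
|A_j\cap B(x)|\le C\min\{Y_j,d(x)^{2n}\}\le CY_j^{1/2}d(x)^n\le\tfrac12|B_{\theta d(x)}|,
$$

where $\theta=C_3Y_j^{1/(2n)}$. If $\theta^s>2^{-j-2}/C_1$, then (3.4) follows from $Y_{j+1}\le Y_j$.

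Suppose instead that $\theta^s\le2^{-j-2}/C_1$, so that $\theta\le\theta^s\le1/4$. Let $x\in A_{j+1}$. Then $w_j(x)\ge2^{-j-1}m(x)$. At least half of the points $y\in B_{\theta d(x)}(x)$ lie outside $A_j$. For these points, (3.1) gives

$$
u(x)-u(y)\ge2^{-j-1}m(x)-C_1\theta m(x)\ge2^{-j-2}m(x).
$$

Thus both $Du(x,y)$ and $Dw_j(x,y)$ are at least $2^{-j-2}b(x)/(C_1\theta^s)$, which is at least $b(x)$. It follows that $I_j\ge c2^{-j}\theta^{-s}Y_{j+1}$. Together with Step 2, this proves (3.4).

By Step 3 and (2.1), $Y_j\to0$ when $K$ is large. Hence $|A_j|\to0$, and $u\le2m$ a.e. in $B$. ∎

## 4. Growth lemmas

In Sections 4 and 5 we assume (P) and $s\ge s_0$. The word *data* means $n,s_0,p,\Lambda$.

Let $a\ge8$ and $\ell>0$. We say that $v$ satisfies $T_a(z,r,\ell)$ if $B_{4r}(z)\subset\Omega$, $v\ge0$ in $B_{4r}(z)$, and

$$
(1-s)r^s\int_{\mathbb R^n\setminus B_{4r}(z)}g\Big(\frac{(\ell-v(y))_+}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}}\le g\Big(\frac{a\ell}{r^s}\Big)\qquad\text{for all }x\in B_{3r}(z).
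$$

Rescaling turns this into $T_a(0,1,\ell/r^s)$. So we take $z=0$ and $r=1$ in the proofs of this section. Constants in these proofs depend on the data and $a$.

**Lemma 4.1.** *Let $v$ be a supersolution satisfying $T_a(0,1,\ell)$. Let $\varphi:\mathbb R^n\to[0,\ell]$ be $\ell$-Lipschitz and vanish outside $B_3$. Then $w=(\varphi-v)_+\mathbf 1_{B_4}$ satisfies*

$$
\iint g(|Dv|)\,|Dw|\,d\mu\le C\ell\,g(a\ell)\,|\{w>0\}|. \tag{4.1}
$$

*Moreover, if $w(x)>w(y)$ and $y\in B_4$, then*

$$
Dv+Dw\le\ell|x-y|^{1-s}\le a\ell. \tag{4.2}
$$

*Proof.* If $w(x)>w(y)$, then $x\in B_3$ and $(v+w)(x)=\varphi(x)$. For $y\in B_4$ we have $(v+w)(y)\ge\varphi(y)$ and $|x-y|<7$. This gives (4.2).

Now apply Lemma 2.3. For a fixed $x$ with $w(x)>0$, the points $y\in B_4$ contribute at most

$$
\ell g(a\ell)(1-s)\int_{B_7}|h|^{1-s-n}\,dh\le C\ell g(a\ell).
$$

For $y\notin B_4$ we have $X\le(\ell-v(y))_+|x-y|^{-s}$ and $Dw\le\ell|x-y|^{-s}$. By $T_a(0,1,\ell)$, these points contribute at most $\ell g(a\ell)$. ∎

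**Lemma 4.2.** *For $\theta\in(0,1)$ there is $\nu=\nu(\text{data},a,\theta)\in(0,1/2]$ with the following property. If a supersolution $v$ satisfies $T_a(z,r,\ell)$ and*

$$
|\{v<\ell\}\cap B_{2r}(z)|\le\nu|B_r|,
$$

*then $v\ge(1-\theta)\ell$ in $B_r(z)$.*

*Proof.* Let $\eta(x)=\min\{1,(2-|x|)_+\}$. For $t\ge0$, apply Lemma 4.1 with $\varphi=(\ell\eta-t)_+$. The corresponding function is $w_t=(\ell\eta-t-v)_+\mathbf 1_{B_4}$. Put $A_t=\{w_t>0\}\subset B_2$. Then $|A_t|\le\nu|B_1|$.

If $|x-y|<1$ and $Dw_t>2a\ell$, then (4.2) gives $Dv<-a\ell$. Dividing (4.1) by $g(a\ell)$ and using symmetry, we find

$$
\iint_{\{|x-y|<1\}}(|Dw_t|-2a\ell)_+\,d\mu\le C\ell|A_t| .
$$

If $|A_t|>0$, choose $\rho\le1$ with $|B_\rho|=2|A_t|$. For each $x$, the function $w_t$ vanishes on at least half of $B_\rho(x)$. Lemma 2.4 with $O=\mathbb R^n$ therefore yields

$$
|A_t|\int_{A_t}\Big(\frac{w_t}{e\rho^s}-2a\ell\Big)dx\le C\rho^n\ell|A_t|\le C\ell|A_t|^2 .
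$$

Consequently $\int w_t\le C\ell\rho^s|A_t|\le C\ell|A_t|^{1+s_0/n}$.

For $t'>t$ we have $(t'-t)|A_{t'}|\le\int w_t$. With $t_j=(1-2^{-j})\theta\ell$, this gives

$$
|A_{t_{j+1}}|\le C\theta^{-1}2^j|A_{t_j}|^{1+s_0/n}.
$$

If $\nu$ is small, (2.1) shows that $|A_{\theta\ell}|=0$. ∎

**Lemma 4.3.** *For $\sigma\in(0,1]$ there is $\delta=\delta(\text{data},a,\sigma)\in(0,1/2)$ with the following property. Let $h>0$, and let $v$ be a supersolution satisfying $T_a(z,r,\ell)$ for all $\ell\in[\delta h,h]$. If*

$$
|\{v\ge h\}\cap B_{2r}(z)|\ge\sigma|B_r|,
$$

*then $v\ge\delta h$ in $B_r(z)$.*

*Proof.* We will choose positive integers $m,N$ and take $\delta=2^{-N-2}$. Put

$$
\ell_i=2^{-i}h,\qquad\eta(x)=\min\{1,(3-|x|)_+\},\qquad w_i=(\ell_i\eta-v)_+\mathbf 1_{B_4},\qquad W=\sum_{i=1}^N\frac{w_i}{\ell_i}.
$$

By (2.2), $g(L^ma\ell_i)\ge2^mg(a\ell_i)$. Hence (4.1) gives

$$
\iint_{\{|Dv|>L^ma\ell_i\}}\frac{|Dw_i|}{\ell_i}\,d\mu\le C2^{-m}.
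$$

On $B_2\times B_2$ we have $|Dw_i|\le|Dv|$. Summing a geometric series gives, at each point of this set,

$$
\sum_{i:\ |Dv|\le L^ma\ell_i}\frac{|Dw_i|}{\ell_i}\le2aL^m .
$$

Therefore

$$
\iint_{B_2\times B_2}(|DW|-2aL^m)_+\,d\mu\le CN2^{-m}.
$$

Lemma 2.4 with $O=B_2$ and $\rho=4$ now gives

$$
\iint_{B_2\times B_2}|W(x)-W(y)|\,dx\,dy\le C(L^m+N2^{-m}).
$$

In $B_2$, we have $W=0$ on $\{v\ge h\}$ and $W\ge N/2$ on $\{v<\ell_{N+1}\}$. Thus

$$
|\{v<\ell_{N+1}\}\cap B_2|\le\frac C\sigma\Big(\frac{L^m}N+2^{-m}\Big).
$$

Choose first $m$ and then $N$ so large that Lemma 4.2 applies with $\ell=\ell_{N+1}$ and $\theta=1/2$. It gives $v\ge2^{-N-2}h$ in $B_1$. ∎

The next lemma uses both halves of the equation. It makes no assumption on the positive tail of $u$.

**Lemma 4.4.** *For $\Theta\ge4$ there is $\sigma=\sigma(\text{data},a,\Theta)\in(0,1)$ with the following property. Let $u$ be a solution satisfying $T_a(z,r,2h)$. If*

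$$
u\le\Theta h\ \text{ in }B_{2r}(z)\qquad\text{and}\qquad|\{u>h\}\cap B_{2r}(z)|\le\sigma|B_r|,
$$

*then $u\le3h$ in $B_{r/2}(z)$.*

*Proof.* Let $\eta$ be as in the proof of Lemma 4.3, and put $w=(2h\eta-u)_+\mathbf 1_{B_4}$. By (4.1),

$$
\iint g(|Du|)\,|Dw|\,d\mu\le Ch\,g(2ah). \tag{4.3}
$$

Take $\sigma\le2^{-2n-1}$ and fix $x\in B_{3/2}$. Lemma 2.5 applies in $B_{1/2}(x)\subset B_2$ at the level $h$.

Let $y\notin B_2$ satisfy $u(y)>2h$, and let $\zeta\in Z_y$. Then $w(\zeta)\ge h$ and $w(y)=0$. Hence

$$
\frac{g(|Du(\zeta,y)|)\,|Dw(\zeta,y)|}{|\zeta-y|^n}\ge g\Big(\frac{u(y)-2h}{|x-y|^s}\Big)\frac h{|x-y|^{n+s}} .
$$

Integrate over $\zeta\in Z_y$ and then over $y$. By (4.3),

$$
(1-s)\int_{\mathbb R^n\setminus B_2}g\Big(\frac{(u(y)-2h)_+}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}}\le Cg(2ah)\qquad(x\in B_{3/2}). \tag{4.4}
$$

The function $v=\Theta h-u$ is a supersolution and is nonnegative in $B_2$. For $\ell=(\Theta-2)h\ge2h$ we have $\ell-v=u-2h$. By (4.4) and (2.3), $v$ satisfies $T_{a'}(0,1/2,\ell)$ for some $a'=a'(\text{data},a)$. Also

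$$
|\{v<\ell\}\cap B_1|\le2^n\sigma|B_{1/2}|.
$$

For small $\sigma$, Lemma 4.2 with $\theta=1/(\Theta-2)$ gives $v\ge\ell-h$ in $B_{1/2}$. This says that $u\le3h$ there. ∎

## 5. The Harnack inequality

**Proposition 5.1.** *Let $t\ge0$. Suppose a solution $u$ satisfies $T_a(z,r,\ell)$ for all $z\in B_{2\rho}(\xi)$, $0<r\le6\rho$ and $\ell>t$. Then*

$$
\sup_{B_\rho(\xi)}u\le C(\text{data},a)\Big(\inf_{B_\rho(\xi)}u+t\Big).
$$

*Proof.* By scaling, take $\xi=0$ and $\rho=1$. Fix any $m>\inf_{B_1}u+t$. Write $\delta_\sigma$ for the constant of Lemma 4.3, and define $\gamma>0$ by $2^{-\gamma}=\delta_{2^{-n}}$.

*Step 1.* We claim that for $z\in B_2$, $0<r\le1$ and $\sigma\in(0,1]$,

$$
|\{u\ge h\}\cap B_{2r}(z)|\ge\sigma|B_r|\quad\Longrightarrow\quad h\le\delta_\sigma^{-1}(6/r)^\gamma m. \tag{5.1}
$$

Choose $J$ with $3\le2^Jr<6$. If the conclusion fails, then $2^{-J\gamma}\delta_\sigma h>m$.

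Apply Lemma 4.3 at radius $r$ with density $\sigma$. Then apply it at the radii $2r,\dots,2^Jr$ with density $2^{-n}$. All levels involved exceed $m>t$, so its hypotheses hold. We obtain $u\ge2^{-j\gamma}\delta_\sigma h$ in $B_{2^jr}(z)$ for $0\le j\le J$. Since $B_1\subset B_{2^Jr}(z)$, this contradicts $m>\inf_{B_1}u$.

*Step 2.* Put

$$
M(\lambda)=\sup_{B_\lambda}u,\qquad S=\sup_{1\le\lambda<2}(2-\lambda)^\gamma M(\lambda).
$$

By Proposition 3.1, $S<\infty$. We may assume $S>0$. Choose $\lambda\in[1,2)$ with $(2-\lambda)^\gamma M(\lambda)>S/2$. Set $r=(2-\lambda)/4$ and $h=M(\lambda)/4$. Then

$$
S\le8(4r)^\gamma h,\qquad M(\lambda+2r)\le(2r)^{-\gamma}S\le2^{\gamma+3}h .
$$

If $2h\le t$, then $S\le Cm$.

Otherwise, choose $z\in B_\lambda$ with $\sup_{B_{r/2}(z)}u>3h$. Lemma 4.4 with $\Theta=2^{\gamma+3}$ shows that $|\{u>h\}\cap B_{2r}(z)|>\sigma|B_r|$, where $\sigma=\sigma(\text{data},a)$. By (5.1), $r^\gamma h\le Cm$, and again $S\le Cm$.

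Finally, $M(1)\le S$. Let $m\downarrow\inf_{B_1}u+t$. ∎

**Proof of Theorem 1.** Take $x_0=0$ and $R=1$. Put $\kappa=2^s+\varepsilon$ and $t=\operatorname{Tail}(\kappa u_-;0,1)$. We may assume $t<\infty$. With $\tau=\varepsilon/16$,

$$
(1+\tau)\big(\tfrac12-\tau\big)^{-s}\le2^s\frac{1+\tau}{1-2\tau}\le2^s\Big(1+\frac\varepsilon2\Big)\le\kappa .
$$

Let $B_{4r}(z)\subset B_{1/2+\tau}$ and $\ell>t$. Let $x\in B_{3r}(z)$ and $y\notin B_{4r}(z)$. Then $|x-y|>r$, and

$$
(\ell-u(y))_+\le\ell+u_-(y)\le\max\{(1+\tau^{-1})\ell,\ (1+\tau)u_-(y)\}.
$$

Where $u_-(y)>0$ we have $|y|\ge1$, and hence $|x-y|\ge(\frac12-\tau)|y|\ge|y|/4$. It follows that

$$
g\Big(\frac{(\ell-u(y))_+}{|x-y|^s}\Big)\le g\Big(\frac{(1+\tau^{-1})\ell}{r^s}\Big)+g\Big(\frac{\kappa u_-(y)}{|y|^s}\Big).
$$

So the left side of the inequality defining $T_a(z,r,\ell)$ is at most

$$
\frac{C(n)}{s_0}\,g\Big(\frac{(1+\tau^{-1})\ell}{r^s}\Big)+4^{n+1}r^sg(t).
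$$

Since $r\le1$ and $t<\ell$, (2.3) bounds this by $g(a\ell/r^s)$ for some $a=a(\text{data},\varepsilon)$. Thus $u$ satisfies $T_a(z,r,\ell)$.

Take $\rho=\tau/26$. Proposition 5.1 gives

$$
\sup_{B_\rho(\xi)}(u+t)\le C\inf_{B_\rho(\xi)}(u+t)\qquad\text{for every }\xi\in B_{1/2}.
$$

Any two of these balls are joined by a chain of at most $2+1/\rho$ such balls in which consecutive balls overlap. This proves (1.4). ∎

**Proof of Corollary 4.** Take $x_0=0$ and $R=1$. Put $H=\inf_{B_{1/2}}u+\operatorname{Tail}(8u_-;0,1)$, which we may assume finite. Let $C_0\ge1$ be the constant of Theorem 1 for $\varepsilon=1$. For a large $b$ with $b^{s_0}\ge2$, set

$$
r_j=\tfrac14b^{-j},\qquad\omega_j=\Big(1-\frac1{2C_0}\Big)^jC_0H .
$$

The sequence $\omega_j/r_j^s$ is nondecreasing. We prove by induction that $\operatorname{osc}_{B_{r_j}(\xi)}u\le\omega_j$, which implies the corollary. The case $j=0$ holds because $0\le u\le\omega_0$ in $B_{1/2}$.

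Assume the claim up to $j$. Put $v=u-\inf_{B_{r_j}(\xi)}u$ and $\beta=2\omega_j/r_j^s\ge H$. We have:

- $v_-=0$ in $B_{r_j}(\xi)$;
- $v_-\le\omega_i\le2\omega_{i+1}$ in $B_{r_i}(\xi)\setminus B_{r_{i+1}}(\xi)$ for $i<j$;
- $v_-\le u_-+\omega_0$ everywhere.

Hence $v_-(y)\le u_-(y)+\beta|y-\xi|^s$. Since $|y-\xi|\ge\frac34|y|$ where $u_-(y)>0$,

$$
g\Big(\frac{3v_-(y)}{|y-\xi|^s}\Big)\le g(6\beta)+g\Big(\frac{8u_-(y)}{|y|^s}\Big).
$$

Let $r=2r_{j+1}\le r_j$ and $T=\operatorname{Tail}(3v_-;\xi,r)$. Then $g(T/r^s)\le Cg(6\beta)+Cg(H)$. By (2.3),

$$
T\le C\beta r^s\le C(2/b)^{s_0}\omega_j,
$$

with $C$ depending only on the data. Fix $b$ so large that $T\le\omega_j/(2C_0)$. Theorem 1, applied to $v$ in $B_r(\xi)$, gives

$$
\operatorname*{osc}_{B_{r_{j+1}}(\xi)}u\le\Big(1-\frac1{C_0}\Big)\omega_j+T\le\omega_{j+1}.
$$

This completes the induction. ∎

## 6. Necessity: proof of Theorem 2

Suppose that (P) fails for every $p>1$. We construct bounded nonnegative solutions whose Harnack quotients are unbounded.

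*Step 1: amplitudes at which $G$ is almost linear.* By Lemma 2.1, for each integer $j\ge2$ there is $t>0$ with $g(j^{2j}t)<2g(t)$. So for some $0\le i<j$ we have $g(j^{2i+2}t)\le2^{1/j}g(j^{2i}t)$. Put $\tau_j=j^{2i+1}t$. Then

$$
2^{-1/j}\le\frac{g(\tau_j\lambda)}{g(\tau_j)}\le2^{1/j}\qquad(1/j\le\lambda\le j).
$$

Consequently

$$
G_j(\lambda):=\frac{G(\tau_j\lambda)}{\tau_jg(\tau_j)}\longrightarrow|\lambda|
$$

uniformly on bounded sets. Also $G_j(\lambda)\le|\lambda|$ for $|\lambda|\le1$.

*Step 2: the solutions.* Let $f(x)=\min\{(x_n)_+,1\}$ and $Q=Q_{B_1}$. Since $|Df|\le\min\{|x-y|^{1-s},|x-y|^{-s}\}$, we have $|Df|\le1$ and $Df\in L^1(Q,\mu)$.

Let $u_j$ minimize $\iint_QG_j(Du)\,d\mu$ among functions equal to $f$ outside $B_1$. A minimizer with $0\le u_j\le1$ exists. Indeed, truncation to $[0,1]$ does not increase the energy, and $\{0\le u\le1\}$ is weakly compact in $L^2(B_1)$. The energy is convex and, by Fatou's lemma, strongly lower semicontinuous, so it is weakly lower semicontinuous.

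The function $\tau_ju_j$ is a bounded nonnegative solution of (1.1) in $B_1$ with $k\equiv1$. Comparison with $f$ gives

$$
\iint_QG_j(Du_j)\,d\mu\le\iint_Q|Df|\,d\mu. \tag{6.1}
$$

*Step 3: calibration.* Let $\chi(x,y)=\operatorname{sign}(x_n-y_n)$ and $Q^\delta=Q\cap\{\delta<|x-y|<1/\delta\}$. Put

$$
\Delta_j(\delta)=\iint_{Q^\delta}\big(|Du_j|-\chi\,Du_j\big)\,d\mu .
$$

The integrand is nonnegative.

The function $u_j-f$ is bounded and vanishes outside $B_1$. For each $x$, the integral of $\chi(x,y)|x-y|^{-n-s}$ over $\{y:\delta<|x-y|<1/\delta\}$ is zero. Hence $\iint_{Q^\delta}\chi\,D(u_j-f)\,d\mu=0$. Since $\chi\,Df=|Df|$, we get

$$
\Delta_j(\delta)=\iint_{Q^\delta}|Du_j|\,d\mu-\iint_{Q^\delta}|Df|\,d\mu .
$$

The set $Q^\delta$ has finite measure, and $|Du_j|\le\delta^{-s}$ on it. By Step 1 and (6.1), for $\delta\le1/4$,

$$
\limsup_{j\to\infty}\Delta_j(1/4)\le\limsup_{j\to\infty}\Delta_j(\delta)\le\iint_{Q\setminus Q^\delta}|Df|\,d\mu .
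$$

Letting $\delta\to0$ shows that $\Delta_j(1/4)\to0$.

*Step 4: conclusion.* The set $Q^{1/4}$ contains all pairs with $x\in B_{1/2}$ and $y\in B_2\setminus B_1$. We use two families of such pairs. Both have positive measure because $n\ge2$.

If $x_n<-1/4<y_n<0$, the integrand of $\Delta_j$ equals $2u_j(x)|x-y|^{-s}$. Hence $\inf_{B_{1/2}}u_j\to0$.

If $1/8<y_n<1/4<x_n$, the integrand is at least $2(\frac18-u_j(x))_+|x-y|^{-s}$. Hence $\liminf_j\sup_{B_{1/2}}u_j\ge1/8$.

So no single Harnack constant works for all the solutions $\tau_ju_j$. ∎

## 7. Sharpness of the tail: proof of Theorem 3

We place a positive and a negative spike just outside $B_1$. They contribute almost nothing to the tail, but they can produce a prescribed source term near a point of $B_{1/2}$.

Since $\kappa<2^s$, we can choose a ball $B'\subset B_{1/2}$ close to $e_1/2$, a point $y_1$ close to $e_1$ with $|y_1|>1$, and a number $\beta$, such that

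$$
\kappa<\beta<\inf_{x\in B'}|x-y_1|^{-s}. \tag{7.1}
$$

For a nonzero $\psi\in C_c^\infty(B')$ with $\psi\ge0$, let $V=\psi*|\cdot|^{2s-n}$ be its Riesz potential. It is positive, smooth and bounded, with bounded derivatives. Since $n>2s$, it satisfies the classical identity

$$
\mathrm{P.V.}\int\frac{V(x)-V(y)}{|x-y|^{n+2s}}\,dy=c\,\psi(x),\qquad c=c(n,s)>0.
$$

Given $N$, concentrate $\psi$ near a point so that $\sup_{B_{1/2}}V\ge N\inf_{B_{1/2}}V$. Then multiply $\psi$ by a small constant so that $|DV|\le1$ and $2\|V\|_\infty(|y_1|-1)^{-s}\le1/2$. In particular, $g(DV)=DV$. From now on $V$ is fixed.

For large $M$, let $\eta=e^{-\beta M/n}$, and split $B_\eta(y_1)$ into two half-balls $Y_+$ and $Y_-$. Define $u=\pm M$ on $Y_\pm$ and $u=V$ elsewhere. For $x\in B_1$, put

$$
F_\pm(x)=\int_{Y_\pm}g\Big(\frac{M\mp V(x)}{|x-y|^s}\Big)\frac{dy}{|x-y|^{n+s}},\qquad
f(x)=c\,\psi(x)-\int_{B_\eta(y_1)}\frac{V(x)-V(y)}{|x-y|^{n+2s}}\,dy .
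$$

Write $d=|x-y_1|$. As $M\to\infty$ we have $M\eta\to0$. So, uniformly for $x\in B_1$,

$$
F_\pm(x)=(1+o(1))\,\tfrac12|B_1|\,\eta^nMd^{-n-2s}\exp\big((M\mp V(x))d^{-s}-1\big).
$$

This has three consequences:

- $1/2\le F_-/F_+\le2$ in $B_1$ for large $M$;
- $F_-/\eta^n\to\infty$ uniformly in $B_1$;
- $F_-\to\infty$ uniformly in $B'$, by (7.1).

Since $|f|\le c\psi+C\eta^n$, it follows that $|f|\le F_-/2$ in $B_1$ for large $M$. Define

$$
k(x,y)=k(y,x)=k_+(x):=\frac{f(x)+F_-(x)}{F_+(x)}\qquad(x\in B_1,\ y\in Y_+),
$$

and let $k=1$ for all other pairs. Then $1/4\le k\le4$.

We check that $u$ is a solution in $B_1$. Its energy $E(u;B_1)$ is finite, because $u$ is bounded and is smooth near $\overline{B_1}$. Let $w$ vanish outside some $U\Subset B_1$ and satisfy $E(u+w;U)<\infty$. Since $G(t)\ge t^2/2$, we have $Dw\in L^2(\mu)$, and hence $w\in L^2(B_1)$. Symmetrizing on $\{|x-y|>\delta\}$ and letting $\delta\to0$ gives

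$$
\iint g(Du)\,Dw\,k\,d\mu=2(1-s)\int_{B_1}w\,\big(f-k_+F_++F_-\big)\,dx=0 .
$$

By Lemma 2.2, $u$ is a solution in $B_1$. It equals $V>0$ there.

Finally, by (7.1),

$$
g\big(\operatorname{Tail}(\kappa u_-;0,1)\big)\le C\eta^ng(\kappa M)\le CMe^{(\kappa-\beta)M}\longrightarrow0 .
$$

Suppose (1.4) held with the factor $\kappa$ and some constant $C$. Letting $M\to\infty$ would give $\sup_{B_{1/2}}V\le C\inf_{B_{1/2}}V$, and so $N\le C$. Since $N$ is arbitrary, no such constant exists. ∎
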